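\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\Frob{\mathrm{Frob}}
\def\Gal{\mathrm{Gal}}
\def\Sh{\mathrm{Sh}}
\def\tr{\mathrm{tr}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[A short proof of Newman's conjecture for almost all moduli]{A short proof of Newman's conjecture for almost all integers with a given number of prime divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p(n)$ be the partition function. Newman's Conjecture for a modulus $M$ predicts that $p(n)$ falls into every residue class modulo $M$ infinitely often. Choi and Lee proved a quantitative form of this conjecture for almost all $M$ with any fixed number of prime divisors. In this paper, we give a short proof of their theorem. All the required lower bounds follow from one congruence for $p(n)$, which we read off from the definition of the Shimura lift. The density statement then needs only a crude upper bound for the number of products of primes.
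\end{abstract}

\maketitle

\section{Introduction}\label{s : intro}

For a non-negative integer $n$, the partition function $p(n)$ counts the ways of writing $n$ as an unordered sum of positive integers, with $p(0):=1$. The study of $p(n)$ modulo integers began with Ramanujan's congruences
\[ p(5n+4)\equiv 0 \pmod{5},\qquad p(7n+5)\equiv 0\pmod{7},\qquad p(11n+6)\equiv 0\pmod{11}. \]
Ono \cite{ON1} showed that every prime $\ell\geq5$ divides $p(n)$ along some arithmetic progression, and Ahlgren \cite{AH} extended this to all moduli prime to $6$. The remaining residue classes are the subject of a conjecture of Newman \cite{NE}.

\begin{conj}[Newman's Conjecture]
For all integers $M\geq 1$ and $r$, the congruence $p(n)\equiv r\pmod{M}$ has infinitely many solutions $n$.
\end{conj}

Several small moduli were settled by Kolberg \cite{KO}, Newman \cite{NE}, Atkin \cite{AT} and Kl\o{}ve \cite{KL}, and the primes $5\leq M<1000$ by Ono \cite{ON1}. Building on work of Bruinier and Ono \cite{BO}, Ahlgren and Boylan \cite{AB1,AB2} proved the conjecture for all powers of primes $\ell\geq 5$.

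For moduli with several prime divisors, Choi and Lee \cite{CL} obtained a density theorem. To state it, write $B_d$ for the set of positive integers with exactly $d$ distinct prime divisors. Write $\mathcal{N}$ for the set of positive integers $M$ that satisfy, for every integer $r$ and all large $X$,
\begin{equation}\label{e : bounds}
\#\{ n\leq X : p(n)\equiv r \pmod{M} \} \gg_{M}
\begin{cases}
X &\text{if } M\mid r,\\
\frac{\sqrt{X}}{\log X} &\text{if } M\nmid r.
\end{cases}
\end{equation}

\begin{thm}[Theorem 1.2 in \cite{CL}]\label{thm : main}
For every positive integer $d$,
\[ \lim_{X\to \infty} \frac{\#\{M\leq X : M\in B_{d} \cap \mathcal{N} \}}{\#\{ M\leq X : M\in B_{d} \}}=1. \]
\end{thm}

Very recently, Choi \cite{CH} proved, by a considerably more involved argument, the stronger statement that $\mathcal{N}$ contains every $M$ prime to $6$.

The purpose of this paper is to give a short proof of Theorem \ref{thm : main}. Let $q:=e^{2\pi i z}$ and $\eta(z):=q^{1/24}\prod_{n\geq 1}(1-q^n)$, and define integers $a(n)$ by
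\[ \frac{1}{\eta(z)}=\sum_{n\geq -1}a(n)q^{n/24}. \]
Thus $a(24n-1)=p(n)$, and $a(n)=0$ unless $n\equiv 23\pmod{24}$. Everything that we need from modular forms is contained in the following congruence.

\begin{thm}\label{thm : congruence}
Let $M$ be a square-free positive integer prime to $6$. There is a finite Galois extension $K/\Q$, unramified outside $6M$ and containing the $24M$-th roots of unity, with the following property. Let $Q$ be a prime that splits completely in $K$. Let $n$ be a positive integer such that $Q^2\nmid n$ and $\leg{-n}{\ell}=-1$ for every prime $\ell\mid M$. Then, for every $e\geq 0$,
\begin{equation}\label{e : congruence}
a(nQ^{2e})\equiv \left(1+e-\leg{n}{Q}e\right)a(n)\pmod{M}.
\end{equation}
\end{thm}

If $\leg{n}{Q}=-1$, then the multiplier in \eqref{e : congruence} is $2e+1$, which runs through all classes modulo $M$. If $Q\mid n$, then it is $e+1$, which vanishes modulo $M$ for $e=M-1$. These two cases give the two bounds in \eqref{e : bounds}, and we obtain the following criterion.

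\begin{thm}\label{thm : criterion}
Let $t\equiv 23\pmod{24}$ be a prime, and let $M$ be a square-free positive integer prime to $6a(t)$. If $\leg{-t}{\ell}=-1$ for every prime $\ell\mid M$, then $M\in\mathcal{N}$.
\end{thm}

For each $t$, half of all primes are allowed as divisors of $M$, and the conditions for different $t$ are independent. We deduce that almost every $M\in B_d$ satisfies the criterion for some $t$.

\subsection{Relation to earlier proofs}
We keep the general plan of Choi and Lee. In particular, the use of ramification to find primes $Q$ with $\leg{t}{Q}=-1$, and the idea of trying many indices $t$, are theirs. Like \cite{CL} and \cite{CH}, we rely on the Shimura lift and on Deligne's Galois representations. The multiplier $2e+1$ is due to Bruinier and Ono \cite{BO}, and Lemma \ref{lem : split} is an argument of Serre \cite[\S6.4]{SE}. Yang \cite{YA} obtained congruences for $p(n)$ from high powers of an auxiliary prime, as we do for the class $0$. The cusp form in Lemma \ref{lem : cusp form} goes back to Ahlgren and Ono \cite{AO} (see \cite[\S2]{ABR}), and it is also constructed by differentiation in \cite[\S2.2]{CH}. We prove both lemmas in full.

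The proof is simpler than that of \cite{CL} in the following ways.
\begin{enumerate}
\item Hecke operators of half-integral weight do not appear, so no eigenvalue congruence has to be carried back through the Shimura correspondence. We obtain \eqref{e : congruence} by M\"obius inversion.
\item One set of auxiliary primes produces every residue class and both bounds in \eqref{e : bounds}. The second set of primes in \cite[Lemma 2.1]{CL}, with Hecke eigenvalue $0$, is not needed.
\item The asymptotic formula in \cite[Lemma 4.3]{CL}, the inclusion-exclusion that follows it, and the separate estimate for moduli sharing a factor with a coefficient are all replaced by one upper bound (Lemma \ref{lem : count}). We count the exceptional moduli, and so we can afford to lose a factor $d!$.
\item We work modulo primes and with prime indices $t$. The theorems of Treneer \cite{TR} and Vign\'eras \cite{V}, and the expansions of $1/\eta(24z)$ at the cusps, are not used.
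\end{enumerate}
The additional tools of \cite{CH} (meromorphic modular forms, supersingular points, Tate cycles, and the action of inertia at $2$, $3$ and $23$) are not used either. We do not reprove the theorem of \cite{CH}, or the analogues of Theorem \ref{thm : main} for other modular forms given in \cite{CL}.

\subsection{Organization of this paper}
Section \ref{s : pre} states the classical results on modular forms that we quote and constructs a cusp form from $1/\eta$. Theorems \ref{thm : congruence} and \ref{thm : criterion} are proved in Section \ref{s : congruence}, and Theorem \ref{thm : main} in Section \ref{s : density}.

\section{Preliminaries}\label{s : pre}

Throughout, $\ell$ and $Q$ denote primes, $\leg{\cdot}{\cdot}$ is the Kronecker symbol, and $\chi:=\leg{12}{\cdot}$. The density of a set of primes means its natural density among all primes. We write $S_w(\Gamma_0(N),\chi)$ for the cusp forms of weight $w$, level $N$ and nebentypus $\chi$, and we omit the nebentypus when it is trivial. For even $w$ and $Q\nmid N$, the Hecke operator $T_Q$ acts on $S_w(\Gamma_0(N))$ by
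\begin{equation}\label{e : Hecke}
\Big(\sum_{u\geq1} A(u)q^u\Big)\Big|T_Q=\sum_{u\geq 1}\left(A(Qu)+Q^{w-1}A(u/Q)\right)q^u,
\end{equation}
where $A(u/Q):=0$ if $Q\nmid u$. We quote two theorems.

\begin{thm}[Shimura \cite{SH}, Niwa \cite{NI}]\label{thm : Shimura}
Let $k\geq 3$ be an integer and $g=\sum c(n)q^n\in S_{k+\frac12}(\Gamma_0(576),\chi)$. For a square-free positive integer $t$, put
\[ \psi(\delta):=\chi(\delta)\leg{(-1)^kt}{\delta}\delta^{k-1}\quad\text{and}\quad A(u):=\sum_{\delta\mid u}\psi(\delta)\,c\!\left(\frac{tu^2}{\delta^2}\right). \]
Then $\Sh_t(g):=\sum_{u\geq1}A(u)q^u$ lies in $S_{2k}(\Gamma_0(288))$.
\end{thm}

Since $\psi$ is completely multiplicative, M\"obius inversion gives
\begin{equation}\label{e : Mobius}
c(tu^2)=\sum_{\delta\mid u}\mu(\delta)\psi(\delta)A(u/\delta).
\end{equation}

\begin{thm}[Deligne; see {\cite[Th\'eor\`eme 6.1]{DS}}]\label{thm : Deligne}
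Let $\sum\lambda(u)q^u$ be a normalized newform of integral weight at least $2$ and level $N$, with coefficients in a number field $L$. Let $\mathcal{O}$ be the ring of integers of the completion of $L$ at a prime above $\ell$. There is a continuous representation $\rho:\Gal(\overline{\Q}/\Q)\to\GL_2(\mathcal{O})$ such that, for every $Q\nmid N\ell$, $\rho$ is unramified at $Q$ and $\tr\,\rho(\Frob_Q)=\lambda(Q)$.
\end{thm}

Let $E_w$ be the Eisenstein series of weight $w$ on $\SL_2(\ZZ)$ with constant term $1$, and let $D:=24\,q\frac{d}{dq}$, so that $Dq^{n/24}=nq^{n/24}$. We use Ramanujan's identities
\begin{equation}\label{e : Ramanujan}
D\eta=E_2\eta,\quad DE_2=2(E_2^2-E_4),\quad DE_4=8(E_2E_4-E_6),\quad DE_6=12(E_2E_6-E_4^2),
\end{equation}
and, for $\ell\geq5$, the congruences of $\ell$-integral series
\begin{equation}\label{e : Eisenstein}
E_{\ell-1}\equiv 1\pmod{\ell},\qquad E_{\ell+1}\equiv E_2\pmod{\ell}
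\end{equation}
(see \cite[\S3]{SD}). Recall also that $\eta(24z)\in S_{\frac12}(\Gamma_0(576),\chi)$. The following lemma removes the pole of $1/\eta$ by subtracting a derivative of $1/\eta$.

\begin{lem}\label{lem : cusp form}
Let $\ell\geq5$ and $k:=\frac{\ell^2-3}{2}$. There is a form $g_\ell=\sum c(n)q^n\in S_{k+\frac12}(\Gamma_0(576),\chi)$ with integral coefficients such that, for all $n\geq1$,
\[ c(n)\equiv\left(1-\leg{-n}{\ell}\right)a(n)\pmod{\ell}. \]
\end{lem}

\begin{proof}
Let $j:=\frac{\ell-1}{2}$. Repeated use of \eqref{e : Ramanujan} gives
\[ \sum_{n\geq-1}(-n)^ja(n)q^{n/24}=(-D)^j\frac1\eta=\frac{1}{\eta}\sum_{i=0}^{j}E_2^iH_i, \]
where $H_i\in\ZZ[E_4,E_6]$ has weight $2j-2i$. Comparing the coefficients of $q^{-1/24}$, we see that the constant terms of the $H_i$ add up to $1$. Hence
\[ H:=E_{\ell-1}^{j+1}-\sum_{i=0}^{j}E_{\ell+1}^iE_{\ell-1}^{j-i}H_i \]
is a cusp form on $\SL_2(\ZZ)$, of weight $(j+1)(\ell-1)=k+1$. By \eqref{e : Eisenstein} and Euler's criterion,
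\[ \frac{H(24z)}{\eta(24z)}\equiv\sum_{n\geq1}\left(1-\leg{-n}{\ell}\right)a(n)q^n\pmod{\ell}. \]
The left side is $\eta^{23}(24z)\cdot(H/\eta^{24})(24z)$, and $H/\eta^{24}$ is a holomorphic modular form of even weight on $\SL_2(\ZZ)$. So the left side lies in $S_{k+\frac12}(\Gamma_0(576),\chi)$. Its denominators are bounded and prime to $\ell$, and we obtain $g_\ell$ by clearing them with an integer congruent to $1$ modulo $\ell$.
\end{proof}

\section{Proofs of Theorems \ref{thm : congruence} and \ref{thm : criterion}}\label{s : congruence}

In this section, we prove the congruence \eqref{e : congruence} and derive the bounds \eqref{e : bounds} from it. All the Shimura lifts of $g_\ell$ lie in the same space. The next lemma supplies primes whose Hecke operators act as $2$ modulo $\ell$ on that whole space.

\begin{lem}\label{lem : split}
Let $\ell\geq5$, and let $w\geq2$ be even. There is a finite Galois extension $K_\ell/\Q$, unramified outside $6\ell$, such that
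\[ F|T_Q\equiv 2F\pmod{\ell} \]
for every $F\in S_w(\Gamma_0(288))\cap\ZZ[[q]]$ and every $Q\nmid 6\ell$ that splits completely in $K_\ell$.
\end{lem}

\begin{proof}
The space $S_w(\Gamma_0(288))$ has a basis $G_1,\dots,G_s$ of forms $G(\delta z)$, where $\delta\mid288$ and $G$ is a normalized newform of level dividing $288/\delta$. Their coefficients are algebraic integers in a number field $L$. Let $\mathcal{O}$ be as in Theorem \ref{thm : Deligne}, and let $\rho_i$ be the representation attached to the newform underlying $G_i$. Then $G_i|T_Q=\tr\,\rho_i(\Frob_Q)\,G_i$ for $Q\nmid6\ell$.

A form in this space is determined by finitely many coefficients. Hence the forms with integral coefficients make up a finitely generated group, and their coordinates in our basis lie in $L$. So there is a positive integer $b$ such that each such $F$ can be written as $\sum_i x_iG_i$ with $x_i\in L$ and $bx_i\in\mathcal{O}$.

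Let $K_\ell$ be the fixed field of the common kernel of the reductions of $\rho_1,\dots,\rho_s$ modulo $b\ell\mathcal{O}$. It is a finite Galois extension of $\Q$, unramified outside $6\ell$. If $Q\nmid 6\ell$ splits completely in $K_\ell$, then $\tr\,\rho_i(\Frob_Q)\equiv2\pmod{b\ell\mathcal{O}}$ for every $i$. Therefore the coefficients of
\[ F|T_Q-2F=\sum_i x_i\left(\tr\,\rho_i(\Frob_Q)-2\right)G_i \]
lie in $\ell\mathcal{O}\cap\ZZ=\ell\ZZ$.
\end{proof}

We now combine Lemmas \ref{lem : cusp form} and \ref{lem : split}.

\begin{proof}[Proof of Theorem \ref{thm : congruence}]
For each $\ell\mid M$, let $K_\ell$ be the field given by Lemma \ref{lem : split} for $w=\ell^2-3$. Let $K$ be generated by these fields and the $24M$-th roots of unity. Then $K/\Q$ is Galois and unramified outside $6M$, and every prime that splits completely in $K$ is congruent to $1$ modulo $24M$.

Let $Q$ and $n$ be as in the statement. We may assume that $e\geq1$. Since $M$ is square-free, it suffices to prove \eqref{e : congruence} modulo each prime $\ell\mid M$. Write $n=tm^2$ with $t$ square-free. As $Q^2\nmid n$, we have $Q\nmid m$. Apply Theorem \ref{thm : Shimura} to $t$ and the form $g_\ell=\sum c(n)q^n$ of Lemma \ref{lem : cusp form}. Since $Q\equiv1\pmod{24\ell}$,
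\[ \psi(Q)\equiv\leg{t}{Q}=\leg{n}{Q}\pmod{\ell}. \]
The coefficients $A(u)$ of $\Sh_t(g_\ell)$ are integers, so Lemma \ref{lem : split} and \eqref{e : Hecke} give $A(Qu)+A(u/Q)\equiv2A(u)\pmod{\ell}$ for all $u$. By induction on $i$,
\[ A(Q^iu)\equiv(i+1)A(u)\pmod{\ell}\qquad(i\geq0,\ Q\nmid u). \]
The square-free divisors of $mQ^e$ are $\delta$ and $\delta Q$, where $\delta$ is a square-free divisor of $m$. Thus \eqref{e : Mobius} yields
\begin{align*}
c(nQ^{2e})&=\sum_{\delta\mid m}\mu(\delta)\psi(\delta)\left(A(Q^em/\delta)-\psi(Q)A(Q^{e-1}m/\delta)\right)\\
&\equiv\left(1+e-\leg{n}{Q}e\right)\sum_{\delta\mid m}\mu(\delta)\psi(\delta)A(m/\delta)
=\left(1+e-\leg{n}{Q}e\right)c(n)\pmod{\ell}.
\end{align*}
Finally, $\leg{-n}{\ell}=-1$ implies that $c(n)\equiv2a(n)$ and $c(nQ^{2e})\equiv2a(nQ^{2e})\pmod{\ell}$. Dividing by $2$ finishes the proof.
\end{proof}

For the next proof, recall a consequence of the prime ideal theorem: the primes that split completely in a finite Galois extension $L/\Q$ have density $1/[L:\Q]$.

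\begin{proof}[Proof of Theorem \ref{thm : criterion}]
Let $K$ be as in Theorem \ref{thm : congruence}. The hypotheses imply that $t\nmid6M$, so $t$ is unramified in $K$. Since $t$ ramifies in $\Q(\sqrt t)$, we have $\sqrt t\notin K$. Let $\mathcal{S}$ be the set of primes other than $t$ that split completely in $K$ but not in $K(\sqrt t)$. Then $\mathcal{S}$ has density $1/(2[K:\Q])$, and each $Q\in\mathcal{S}$ satisfies
\[ Q\equiv1\pmod{24M}\quad\text{and}\quad\leg{t}{Q}=-1. \]
Fix one prime $Q\in\mathcal{S}$.

Let $r$ be any integer. Since $6a(t)$ is prime to $M$, there is an $e$ with $0\leq e<M$ and $3(2e+1)a(t)\equiv r\pmod{M}$. Let $R\neq Q$ be a prime in $\mathcal{S}$. We apply \eqref{e : congruence} first to $R$ and $n=tQ^{2e}$, and then to $Q$ and $n=t$. This gives
\[ p\left(\frac{tQ^{2e}R^2+1}{24}\right)=a(tQ^{2e}R^2)\equiv3a(tQ^{2e})\equiv3(2e+1)a(t)\equiv r\pmod{M}. \]
Since $\mathcal{S}$ has positive density, the argument of $p$ is at most $X$ for $\gg_M\sqrt X/\log X$ primes $R\in\mathcal{S}$. This is the second bound in \eqref{e : bounds}.

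Next, let $n$ run over the positive integers with $n\equiv t\pmod{24M}$ and $n\equiv Q\pmod{Q^2}$. Then \eqref{e : congruence} with $e=M-1$ gives
\[ p\left(\frac{nQ^{2M-2}+1}{24}\right)=a(nQ^{2M-2})\equiv Ma(n)\equiv0\pmod{M}. \]
These arguments of $p$ form an infinite arithmetic progression, which gives the first bound in \eqref{e : bounds}.
\end{proof}

\section{Proof of Theorem \ref{thm : main}}\label{s : density}

In this section, we show that Theorem \ref{thm : criterion} applies to almost every $M\in B_d$. Put
\[ W(X):=\frac{X(\log\log X)^{d-1}}{\log X}. \]
By Landau's theorem (see \cite[Theorem 437]{HW} and \cite[Chapter II.6]{TE}),
\begin{equation}\label{e : Landau}
\#\{M\leq X:M\in B_d\}\sim\#\{M\leq X:M\in B_d\text{ is square-free}\}\sim\frac{W(X)}{(d-1)!}.
\end{equation}
For products of primes taken from given sets, the following upper bound is enough.

\begin{lem}\label{lem : count}
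Let $P_1,\dots,P_d$ be sets of primes, each of density $\alpha>0$. As $X\to\infty$, the number of products $\ell_1\cdots\ell_d\leq X$ with $\ell_1<\dots<\ell_d$ and $\ell_i\in P_i$ is at most $(d\alpha^d+o(1))W(X)$.
\end{lem}

\begin{proof}
Let $m:=\ell_1\cdots\ell_{d-1}$. Since $\ell_d$ is the largest factor, $m\leq X^{1-1/d}$, that is, $X/m\geq X^{1/d}$. Hence, uniformly in $m$, the number of choices for $\ell_d$ is at most
\[ (\alpha+o(1))\frac{X/m}{\log(X/m)}\leq(d\alpha+o(1))\frac{X}{m\log X}. \]
By partial summation, the sum of $1/\ell$ over the primes $\ell\leq X$ in $P_i$ is $(\alpha+o(1))\log\log X$. So the sum of $1/m$ over all possible $m$ is at most $(\alpha^{d-1}+o(1))(\log\log X)^{d-1}$, and the lemma follows.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm : main}]
Fix a positive integer $J$ and distinct primes $t_1,\dots,t_J\equiv23\pmod{24}$. Define the \emph{type} of a prime $\ell$ to be the set
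\[ I(\ell):=\left\{1\leq j\leq J:\ \ell\nmid6a(t_j)\ \text{ and }\ \leg{-t_j}{\ell}=-1\right\}. \]
Each $a(t_j)$ is a value of the partition function and hence is non-zero, so the first condition affects only finitely many $\ell$. For odd $\ell$, quadratic reciprocity gives $\leg{-t_j}{\ell}=\leg{\ell}{t_j}$. By the Chinese Remainder Theorem and the prime number theorem for arithmetic progressions, the primes of each of the $2^J$ types have density $2^{-J}$.

Suppose that $M=\ell_1\cdots\ell_d$, with $\ell_1<\dots<\ell_d$, does not lie in $\mathcal{N}$. By Theorem \ref{thm : criterion}, no $j$ belongs to all of $I(\ell_1),\dots,I(\ell_d)$. There are exactly $(2^d-1)^J$ ordered $d$-tuples of types with empty intersection. By Lemma \ref{lem : count}, each of them accounts for at most $(d\,2^{-dJ}+o(1))W(X)$ integers $M\leq X$. By \eqref{e : Landau}, the members of $B_d$ that are not square-free are negligible, and
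\[ \limsup_{X\to\infty}\frac{\#\{M\leq X:M\in B_d\setminus\mathcal{N}\}}{\#\{M\leq X:M\in B_d\}}\leq d!\left(1-\frac1{2^d}\right)^J. \]
The left side does not depend on $J$, and the right side tends to $0$ as $J\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} S. Ahlgren, \emph{Distribution of the partition function modulo composite integers $M$}, Math. Ann. \textbf{318} (2000), 795--803.

\bibitem{ABR} S. Ahlgren, O. Beckwith and M. Raum, \emph{Scarcity of congruences for the partition function}, arXiv:2006.07645.

\bibitem{AB1} S. Ahlgren and M. Boylan, \emph{Arithmetic properties of the partition function}, Invent. Math. \textbf{153} (2003), 487--502.

\bibitem{AB2} S. Ahlgren and M. Boylan, \emph{Coefficients of half-integral weight modular forms modulo $\ell^j$}, Math. Ann. \textbf{331} (2005), 219--239.

\bibitem{AO} S. Ahlgren and K. Ono, \emph{Congruences and conjectures for the partition function}, Contemp. Math. \textbf{291} (2001), 1--10.

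\bibitem{AT} A. O. L. Atkin, \emph{Multiplicative congruence properties and density problems for $p(n)$}, Proc. London Math. Soc. (3) \textbf{18} (1968), 563--576.

\bibitem{BO} J. H. Bruinier and K. Ono, \emph{Coefficients of half-integral weight modular forms}, J. Number Theory \textbf{99} (2003), 164--179.

\bibitem{CH} D. Choi, \emph{Newman's conjecture for the partition function modulo positive integers relatively prime to $6$}, arXiv:2612.33236.

\bibitem{CL} D. Choi and Y. Lee, \emph{Newman's conjecture for the partition function modulo integers with at least two distinct prime divisors}, arXiv:2212.00636.

\bibitem{DS} P. Deligne and J.-P. Serre, \emph{Formes modulaires de poids $1$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 507--530.

\bibitem{HW} G. H. Hardy and E. M. Wright, \emph{An introduction to the theory of numbers}, 6th ed., Oxford University Press, 2008.

\bibitem{KL} T. Kl\o{}ve, \emph{Recurrence formulae for the coefficients of modular forms and congruences for the partition function and for the coefficients of $j(\tau)$, $(j(\tau)-1728)^{1/2}$ and $(j(\tau))^{1/3}$}, Math. Scand. \textbf{23} (1968), 133--159.

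\bibitem{KO} O. Kolberg, \emph{Note on the parity of the partition function}, Math. Scand. \textbf{7} (1959), 377--378.

\bibitem{NE} M. Newman, \emph{Periodicity modulo $m$ and divisibility properties of the partition function}, Trans. Amer. Math. Soc. \textbf{97} (1960), 225--236.

\bibitem{NI} S. Niwa, \emph{Modular forms of half integral weight and the integral of certain theta-functions}, Nagoya Math. J. \textbf{56} (1975), 147--161.

\bibitem{ON1} K. Ono, \emph{Distribution of the partition function modulo $m$}, Ann. of Math. (2) \textbf{151} (2000), 293--307.

\bibitem{SE} J.-P. Serre, \emph{Divisibilit\'e de certaines fonctions arithm\'etiques}, Enseign. Math. (2) \textbf{22} (1976), 227--260.

\bibitem{SH} G. Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. (2) \textbf{97} (1973), 440--481.

\bibitem{SD} H. P. F. Swinnerton-Dyer, \emph{On $\ell$-adic representations and congruences for coefficients of modular forms}, Lecture Notes in Math. \textbf{350}, Springer, 1973, 1--55.

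\bibitem{TE} G. Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, 3rd ed., American Mathematical Society, 2015.

\bibitem{TR} S. Treneer, \emph{Congruences for the coefficients of weakly holomorphic modular forms}, Proc. London Math. Soc. (3) \textbf{93} (2006), 304--324.

\bibitem{V} M.-F. Vign\'eras, \emph{Facteurs gamma et \'equations fonctionnelles}, Lecture Notes in Math. \textbf{627}, Springer, 1977, 79--103.

\bibitem{YA} Y. Yang, \emph{Congruences of the partition function}, arXiv:0904.2530.

\end{thebibliography}

\end{document}
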